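# Compression-Based Compressed Sensing in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lossy compression code of rate $R$ and distortion $D$ can be used to recover a signal in $\mathbb R^n$ from $m$ linear measurements, with mean squared error of order $2^{2nR/m}D$. The known decoder with this guarantee, compressible signal pursuit, searches the whole codebook. This paper attains the guarantee in polynomial time, for every code and every signal that the code compresses. Several blocks of the signal are measured together through a Gaussian matrix with log-uniform block gains, and the code is accessed only through its decoder and its likelihood encoder. The error is at most $15\cdot2^{2nR/m}(D+\sigma^2)$, where $\sigma^2$ is the noise variance. With a nearest-neighbor encoder in place of the likelihood encoder, exponentially many calls are shown to be necessary, whatever the matrix. For every bounded stationary ergodic source, the method gives polynomial-time almost lossless recovery at all rates above the rate-distortion dimension. The exact threshold for bounded noise sensitivity of these sources, over all matrices and decoders, is also determined, and the method attains it. A final result gives an efficient universal scheme for individual sequences.

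## I. Introduction

Suppose that a signal $x\in\mathbb R^n$ is to be estimated from $y=Ax+\xi$, where $A$ has $m=\delta n\le n$ rows and $\xi$ is noise. Some knowledge of $x$ is needed, and a lossy compression code that works well on $x$ is a very general way to supply it. Jalali and Maleki [2] proposed compressible signal pursuit (CSP), which outputs the codeword $c$ minimizing $\|y-Ac\|$. Rezagah, Jalali, Erkip and Poor [1] analyzed CSP for stationary sources. For a code of rate $R$ and distortion $D$, and noiseless Gaussian measurements, their bound on the mean squared error is essentially

$$2^{2R/\delta}D. \tag{1}$$

Letting $D\to0$, they deduced almost lossless recovery whenever $\delta$ exceeds the upper rate-distortion dimension (RDD) of the source. CSP examines $2^{nR}$ codewords, however. Reducing this cost is the first problem left open in [1]. The second is to find the fundamental limits for general stationary sources.

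Existing efficient methods either use more measurements or treat special signals. The projected gradient method of Beygi, Jalali, Maleki and Mitra [3] works with any code that has a nearest-neighbor encoder. Its guarantee requires $m$ to be a constant multiple of $nR$, which is more than CSP needs by a factor of order $\log(1/D)$. Those authors ask whether this factor is the price of efficiency. Following Krzakala et al. [4], Donoho, Javanmard and Montanari [5] proved that spatial coupling and approximate message passing (AMP) reach the information dimension of a known scalar distribution. Their decoder does not exploit dependence between coordinates. AMP can be run with general denoisers [6], [7], but its threshold is then set by the denoiser's worst noise level and not by a code length. For diffusion priors, posterior sampling is intractable in general [8], and efficient guarantees are known for particular priors such as sparse ones [9].

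On the side of fundamental limits, Wu and Verdú [10] found the noise sensitivity threshold of i.i.d. sources for nonlinear encoders. For linear encoders they found it when the source is a discrete-continuous mixture. Gutman and Śpiewak [11] proved a noiseless converse for Gaussian matrices and a class of mixing processes. It matches the universal scheme of Jalali and Poor [12], whose guarantee also rests on an exhaustive search.

This paper makes four contributions.

1. We give a polynomial-time decoder that attains (1) for every code (Theorem 1). It calls the code's *likelihood encoder* [13], a randomized version of the usual encoder. A version for arbitrary denoisers is also proved (Theorem 2).
2. We show that no choice of matrix allows the same guarantee from polynomially many calls to a nearest-neighbor encoder (Theorem 3).
3. For every bounded stationary ergodic source, we obtain polynomial-time recovery above the RDD (Corollary 1). We also determine the exact noise sensitivity threshold for linear measurements and attain it in polynomial time (Theorem 4).
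4. We give a polynomial-time universal scheme whose rate is governed by empirical conditional entropy (Theorem 5).

Items 3 and 4 involve no oracle. In all of the positive results the measurement matrix is ours to design, and several blocks of the code are measured jointly. We claim nothing for a single block or for a matrix with i.i.d. entries.

The main idea is as follows. An iterative decoder makes progress at signal-to-noise ratio (SNR) $t$ if its per-symbol denoising error satisfies $t\,\mathrm{mse}(t)<\delta$. The rate of a code gives no useful bound on this quantity at any one $t$. By Verdú's mismatched estimation formula [14], it does bound the integral of $\mathrm{mse}$. We give the blocks gains that are spread uniformly on a logarithmic scale. The blocks then occupy a whole range of SNRs at every iteration, so their total error *is* that integral, and the bound on the integral guarantees progress at every step.

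Unequal powers are a known aid to iterative decoding of superposition codes [15] and multiuser channels [16]. Our analysis also uses Gaussian conditioning [17], [18], in a non-asymptotic form similar to [19], and held-out measurements as in [20].

Section II presents the decoder, and Section III the lower bound for nearest-neighbor encoders. Section IV treats stationary sources, and Section V universal recovery. All proofs are in Section VI, and Section VII concludes.

### A. Notation

We write $\log$ for the base-2 logarithm, $\ln$ for the natural logarithm, and $\|\cdot\|$ for the Euclidean norm. The letter $C$ denotes absolute constants that may change from line to line, and $Z$ denotes a standard Gaussian vector. A signal consists of $L$ blocks, $x=(x_1,\dots,x_L)$ with $x_l\in\mathbb R^k$, so $n=kL$. The noise is $\xi\sim\mathcal N(0,\sigma^2I_m)$ with $0\le\sigma\le1$, independent of $A$ and $x$. Gram–Schmidt orthonormalization returns the zero vector for an input that lies in the span of its predecessors. Running times count operations on real numbers.

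## II. Soft signal pursuit

A *code* of blocklength $k$ consists of a finite index set $\mathcal I$, lengths $\ell(i)$ with $\sum_i2^{-\ell(i)}\le1$, an encoder $f:\mathbb R^k\to\mathcal I$, and a decoder $g:\mathcal I\to\mathbb R^k$. A fixed-length code has $\ell(i)=\log|\mathcal I|$. A signal $x$ is *$(R,D)$-compressible* if there are indices $i_1,\dots,i_L$ with

$$\sum_l\ell(i_l)\le nR,\qquad \sum_l\|x_l-g(i_l)\|^2\le nD.$$

On input $v\in\mathbb R^k$ and $t>0$, the *likelihood encoder* returns a random index with

$$\mathrm P(i)\propto2^{-\ell(i)}\exp\big(-\tfrac t2\|v-g(i)\|^2\big). \tag{2}$$

Thus it samples from the weights that a rate-distortion optimized encoder would maximize. For a trellis code, this means replacing the Viterbi algorithm by forward filtering and backward sampling, at the same order of cost.

**The matrix.** Fix a *width* $W\ge2$. Let $G$ be an $m\times n$ standard Gaussian matrix. Let $\gamma_1,\dots,\gamma_L>0$ be independent of $G$ and of each other, with $\ln\gamma_l^2$ uniform on $[-W,0]$. Set

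$$A=\sqrt{W/n}\;G\,\Gamma,\qquad \Gamma=\mathrm{diag}(\gamma_1I_k,\dots,\gamma_LI_k). \tag{3}$$

Each row has expected squared norm $1-\mathrm e^{-W}<1$. The matrix does not depend on the codebook, and the decoder knows both factors.

**The decoder.** A *denoiser* is a measurable, possibly randomized, map $\eta:\mathbb R^k\times(0,\infty)\to\mathbb R^k$. Each call uses fresh randomness. Given a denoiser and a number $t_{\max}\ge1$, put

$$\epsilon=\frac1{20W},\quad t_j=\frac\delta4(1+\epsilon)^j,\quad T=\min\{j:t_j>t_{\max}\},\quad \Lambda^2=\frac{12}{\epsilon\delta},\quad N=\Big\lceil\frac{2\Lambda^2}{\epsilon^2\delta}\Big\rceil.$$

For $z\in\mathbb R^n$, let $\rho_j(z)$ be the vector whose $l$th block is the projection of

$$\gamma_l\,\eta(z_l/\gamma_l,\ \gamma_l^2t_j)-z_l$$

onto the centered ball of radius $\Lambda\sqrt{k/t_j}$.

Split the rows of $(G,\sqrt{n/W}\,y)$ into $T+1$ test groups $(G_j,y_j)$, $0\le j\le T$, and a main group $(G_\circ,y_\circ)$. Each test group has $m'=\lfloor\epsilon m/(T+1)\rfloor$ rows, so the main group has $m_\circ\ge(1-\epsilon)m$ rows.

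*Soft signal pursuit* (SSP) estimates $w=\Gamma x$. It starts from $\hat w_0=0$ and performs the following steps for $j=0,\dots,T-1$.

1. Orthonormalize $y_\circ-G_\circ\hat w_0,\dots,y_\circ-G_\circ\hat w_j$ to obtain $v_0,\dots,v_j$.
2. Orthonormalize $y_j-G_j\hat w_0,\dots,y_j-G_j\hat w_j$ to obtain $q_0,\dots,q_j$. Set $\alpha_i=\langle q_i,y_j-G_j\hat w_j\rangle/\sqrt{m'}$ for $i\le j$.
3. Draw a standard Gaussian $\zeta_j\in\mathbb R^n$ and set
$$z_j=\hat w_j+\frac1{\sqrt{m_\circ}}G_\circ^\top\sum_{i\le j}\alpha_iv_i+\Big(\frac{1-\epsilon}{t_j}-\frac{\|\alpha\|^2}{m_\circ}\Big)_+^{1/2}\zeta_j .$$
4. Draw standard Gaussians $Z_{j,1},\dots,Z_{j,N}\in\mathbb R^n$ and set
$$\hat w_{j+1}=z_j+\frac1N\sum_{r=1}^N\rho_j\big(z_j+\sqrt{\epsilon/t_j}\,Z_{j,r}\big).$$

The output is $\hat x=\Gamma^{-1}\hat w_j$, where $j\le T$ minimizes $\|y_T-G_T\hat w_j\|$.

For a failure probability $p\in(0,1)$, we require

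$$L\ge C_0\,W^5S^4/\delta^4,\qquad S=T+\ln(1/p), \tag{4}$$

where $C_0$ is a large absolute constant. Note that $T=O(W\ln(4t_{\max}/\delta))$. Under (4), SSP uses $O(Tmn)$ operations and $TNL$ calls to the denoiser.

For a code, let $\mu(v,t)$ be the mean of $g(i)$ under (2). Let $\hat\mu(v,t)$ be the average of $g(i)$ over $N'=\lceil2W/\delta\rceil$ independent calls to the likelihood encoder.

**Theorem 1.** *Consider any code, and let $R\ge0$ and $0<D\le1$. Use the matrix (3) with $W=2+(2R\ln2)/\delta$, and run SSP with $\eta=\hat\mu$ and $t_{\max}=1/D$. Assume (4). Then, for every $(R,D)$-compressible $x$ with $\|x\|^2\le n$, with probability at least $1-p$,*

$$\frac1n\|x-\hat x\|^2\le15\cdot2^{2R/\delta}(D+\sigma^2).$$

The required number of blocks and the number of calls per block are polynomial in $R$, $1/\delta$, $\log(1/D)$ and $\log(1/p)$. Neither depends on the blocklength $k$. No relation between the blocks is assumed, so they may be patches of one image or consecutive segments of one sample path.

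To compare with CSP, take $\sigma=0$ and $\delta=2\lambda R/\log(1/D)$ with $\lambda>1$. Theorem 1 gives error $15D^{1-1/\lambda}$. The corresponding bound for exhaustive search in [1, Theorem 1] is at least $18D^{1-1/\lambda}$.

Theorem 1 follows from a statement about denoisers. Define

$$\mathrm{mse}_\eta(a,t)=\mathrm E\|\eta(a+Z/\sqrt t,t)-a\|^2,\qquad \mathcal A_\eta(x,t)=\frac1n\sum_{l=1}^L\int_{\mathrm e^{-W}t}^{t}\mathrm{mse}_\eta(x_l,\tau)\,d\tau .$$

**Theorem 2.** *Let $\eta$ be any denoiser, let $\|x\|^2\le n$, and assume (4). Suppose that, for some $t_*\in(0,t_{\max}]$,*

$$\mathcal A_\eta(x,t)+t\sigma^2\le\delta(W-1)\qquad\text{for all }0<t\le t_*. \tag{5}$$

*Then, with probability at least $1-p$, SSP satisfies $\frac1n\|x-\hat x\|^2\le\delta\,\mathrm e^W/t_*$.*

The denoiser need not be continuous, and SSP does not need to know $t_*$ or $\sigma$. Up to normalization, $\mathcal A_\eta$ is the continuous-time loss of a diffusion model [21], restricted to a window of SNRs and evaluated on $x$. Theorem 2 therefore applies to any trained diffusion model, with no assumption that the model is accurate for some distribution.

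The next lemma connects (5) with compression. Its first inequality is a consequence of the formula in [14].

**Lemma 1.** *For every code, $a\in\mathbb R^k$, $i\in\mathcal I$ and $t>0$,*

$$\int_0^t\mathrm{mse}_\mu(a,\tau)\,d\tau\le2\ell(i)\ln2+t\|a-g(i)\|^2 .$$

*Moreover, (5) holds for $\eta=\hat\mu$ if*

$$\mathcal A_\mu(x,t)+t\sigma^2\le\delta\big(W-\tfrac32\big)\qquad\text{for all }0<t\le t_*. \tag{6}$$

## III. Hard and soft encoders

The method of [3] uses an encoder $f$ for which $g(f(v))$ is a codeword nearest to $v$. The next theorem shows that such an encoder cannot replace (2) in Theorem 1.

A *black-box scheme* is a randomized procedure that chooses a matrix $A\in\mathbb R^{m\times n}$, receives $Ax$, and outputs $\hat x$. It learns about the code only by evaluating $f$ and $g$, which it may do before and after choosing $A$. Its computation is otherwise unrestricted.

**Theorem 3.** *Let $B\ge2$ and $J\ge1$ be integers with $LJ\le2^k$, and let $\delta<1$. Put $R=2+\log(B+1)$ and $D=B^{-2J}$. For every black-box scheme that makes at most $2^{k/2}$ evaluations, there are a fixed-length code with a nearest-neighbor encoder and an $(R,D)$-compressible $x\in[0,1]^n$ such that*

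$$\mathrm P\Big(\frac1n\|x-\hat x\|^2\le12^{-2J/(1-\delta)}\Big)\le2^{-k/2}+2^{-n}.$$

Fix $J$ and let $B\to\infty$, so that $2R/\log(1/D)\to1/J$. The error in Theorem 1 tends to zero for every $\delta>1/J$. The error in Theorem 3 stays bounded away from zero for every $\delta<1$. So the choice of encoder can move the efficiently achievable measurement rate from nearly $0$ to $1$.

## IV. Almost lossless and stable recovery

Let $\mathbf X$ be a stationary ergodic process with values in $[0,1]$. Let $R(D)$ be its rate-distortion function under squared error, in bits. The lower and upper RDDs, $\underline{\dim}_R(\mathbf X)$ and $\overline{\dim}_R(\mathbf X)$, are the lower and upper limits of $2R(D)/\log(1/D)$ as $D\to0$.

In this section $\delta\in(0,1]$ is fixed and $m=\lceil\delta n\rceil$. Outputs are clipped to $[0,1]$. If $k$ does not divide $n$, the leftover symbols are estimated by zero, which does not affect any limit.

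We first describe codes whose likelihood encoders are explicit. Divide $[0,1]$ into $2^b$ equal cells, and represent each cell by its midpoint. This gives distortion at most $4^{-b}/4$. Given a transition kernel $Q$ of order $s<k$ on the cells, assign to a sequence of cells $u^k$ the length

$$\ell(u^k)=sb+\sum_{i=s+1}^k\log\frac1{Q(u_i\mid u_{i-s}^{i-1})},$$

omitting sequences of infinite length. Kraft's inequality holds, and we call the result a *Markov code*. For such a code, (2) is the posterior of a hidden Markov model, and it can be sampled in $O(k2^{b(s+1)})$ operations.

Say that a code has *redundancy at most $r$ at $D$* if, almost surely, $X^{kL}$ is $(R(D)+r,D)$-compressible for all large $L$. The following fact is standard; compare [22].

**Lemma 2.** *The entropy rate $\bar H_b$ of the $b$-bit quantized process satisfies $R(4^{-b})\le\bar H_b\le R(4^{-b})+3.1$. For every $D\in(0,1]$, some Markov code has redundancy at most $4$ at $D$.*

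This gives a polynomial-time counterpart of the almost lossless recovery result of [1].

**Corollary 1.** *Let $\sigma=0$, $\delta>\underline{\dim}_R(\mathbf X)$ and $\Delta>0$. There are a width $W$ and a Markov code for which SSP runs in $O(n^2)$ time and*

$$\mathrm P\Big(\frac1n\|X^n-\hat X^n\|^2>\Delta\Big)\to0 .$$

With noise, one would like the error to be proportional to $\sigma^2$. The RDD compares $R(D)$ only with its value at a fixed scale. For this stronger goal, every pair of scales matters, as in the Assouad dimension of a set.

**Definition 1.** The *uniform RDD* $d^*(\mathbf X)$ is the infimum of the numbers $d\ge0$ for which there is a finite $c\ge0$ with

$$R(D_1)-R(D_2)\le\frac d2\log\frac{D_2}{D_1}+c\qquad\text{for all }0<D_1\le D_2. \tag{7}$$

**Theorem 4.** *Let $\mathbf X$ be stationary and ergodic, with values in $[0,1]$.*

*(a) Suppose that (7) holds with some $d<\delta$. Let $r\ge0$ and $W=(2c+2r+5)/(\delta-d)$. For $\sigma\in(0,1]$, run SSP with $\eta=\hat\mu$ and $t_{\max}=1/\sigma^2$, using any code with redundancy at most $r$ at $\sigma^2$. Then*

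$$\limsup_{n\to\infty}\frac1n\mathrm E\|X^n-\hat X^n\|^2\le\mathrm e^W\sigma^2 .$$

*With the Markov codes of Lemma 2, one can take $r=4$ for all $\sigma$, and the running time is $O(n^2)$ for each $\sigma$.*

*(b) Suppose that $\delta<d^*(\mathbf X)$. Consider any estimators and any random matrices that are independent of $\mathbf X$ and satisfy $\mathrm E\|A\|_F^2\le m$. Both may depend on $\sigma$. Then*

$$\sup_{0<\sigma\le1}\ \liminf_{n\to\infty}\frac{\mathrm E\|X^n-\hat X^n\|^2}{n\sigma^2}=\infty .$$

Thus $d^*(\mathbf X)$ is the exact threshold for bounded noise sensitivity under linear measurements, and requiring polynomial time does not change it.

**Remark 1.** We always have $d^*(\mathbf X)\ge\overline{\dim}_R(\mathbf X)$. Both equal $d$ if $\bar H_b=db+O(1)$. This covers the piecewise-constant Markov source of [1] when its jump density is bounded, with $d$ the jump probability. It also covers the i.i.d. Cantor source, with $d=\log_32$. For the latter, the stability theorem of [5] requires $\delta$ to exceed the upper MMSE dimension, which is strictly larger [10].

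**Remark 2.** The two dimensions can be as far apart as possible. Let the $X_i$ be i.i.d., with independent fair binary digits at the positions in $\bigcup_j[2^j,2^j+j)$ and zeros elsewhere. By Lemma 2, the RDD is $0$ and $d^*(\mathbf X)=1$. The threshold for nonlinear encoders is the information dimension [10], which is $0$ here. Hence the equality of the linear and nonlinear thresholds, proved in [10] for discrete-continuous mixtures, fails for general sources.

## V. From Markov codes to efficient universal compressed sensing

The matrix (3) does not depend on the codebook, so the code can be learned after the measurements are taken. For $x\in[0,1]^n$, quantize each entry to $b\ge1$ bits. Let $P_x$ be the empirical distribution of the $n$ cyclic windows of length $s+1$. Let $\hat H_{s,b}(x)$ be the conditional entropy, under $P_x$, of the last symbol given the first $s$. This is the kind of empirical entropy that is minimized by exhaustive search in [12].

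**Theorem 5.** *Fix $h\in[0,b]$ and $p\in(0,1)$. Put $k=\lceil4(s+1)b/\delta\rceil$, $V=2^{b(s+1)}$ and $M=\lceil32V^2\delta^{-2}\ln(4V/p)\rceil$. Let $n=kL$, where $L$ exceeds a fixed polynomial in $b$, $1/\delta$ and $\ln(2/p)$. There are a random matrix with $\delta n+(s+1)M$ rows and a decoder running in time polynomial in $n$ and $V$ with the following property. For every $x\in[0,1]^n$ with $\hat H_{s,b}(x)\le h$, noiseless measurements give*

$$\frac1n\|x-\hat x\|^2\le8\cdot4^{\,h/\delta-b}$$

*with probability at least $1-p$.*

If $b(s+1)\le\frac13\log n$ and $\delta,p$ are fixed, the number of extra rows is $o(n)$ and the time is polynomial in $n$. The error is exponentially small in $b$ once $\delta$ exceeds $h/b$ by a fixed margin.

## VI. Proofs

We use two lemmas on Gaussian matrices. The first is a form of the conditioning method of [17], [18].

**Lemma 3.** *Let $\bar G$ be a standard Gaussian matrix with $m_\circ>T$ rows. Let $u_j$ and $v_j$, $0\le j<T$, be the Gram–Schmidt vectors of sequences $(e_j)$ and $(\bar Ge_j)$, where each $e_j$ is a measurable function of $(\bar Ge_i,\bar G^\top v_i)_{i<j}$. On an extended probability space there are i.i.d. standard Gaussian vectors $h_0,\dots,h_{T-1}$ with the following property. For each $j$ and $\kappa>0$, with probability at least $1-3\mathrm e^{-\kappa}$, either $u_j=0$ or*

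$$\|\bar G^\top v_j-\sqrt{m_\circ}\,u_j-h_j\|\le C\sqrt{T+\kappa}.$$

*Proof.* Let $\mathcal U_j$ and $\mathcal V_j=\bar G\mathcal U_j$ be the spans of $u_0,\dots,u_j$ and of $v_0,\dots,v_j$. Write $\Pi$ for orthogonal projections. Reveal $\bar Gu_0,\bar G^\top v_0,\bar Gu_1,\bar G^\top v_1,\dots$ in this order. Each direction is determined by the earlier answers. By induction, at every stage the part of $\bar G$ acting between the orthogonal complements of the queried directions is conditionally standard Gaussian.

Suppose $u_j\ne0$. Then $\Pi_{\mathcal V_{j-1}}^\perp\bar Gu_j=\lambda_jv_j$, where $\lambda_j>0$ is conditionally a $\chi$ variable with $m_\circ-\dim\mathcal V_{j-1}$ degrees of freedom. Since $v_j$ is orthogonal to $\bar G\mathcal U_{j-1}$,

$$\bar G^\top v_j=\lambda_ju_j+\Pi_{\mathcal U_j}^\perp\bar G^\top v_j .$$

Given all answers up to $\bar Gu_j$, the last term is standard Gaussian in $\mathcal U_j^\perp$. Take a fresh standard Gaussian $b_j$ and set $h_j=\Pi_{\mathcal U_j}^\perp\bar G^\top v_j+\Pi_{\mathcal U_j}b_j$. If $u_j=0$, set $h_j=b_j$. In both cases $h_j$ is standard Gaussian given the past, so the $h_j$ are i.i.d.

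The norm to be bounded is at most $|\lambda_j-\sqrt{m_\circ}|+\|\Pi_{\mathcal U_j}b_j\|$. Both spans have dimension at most $T$, so concentration of $\chi$ variables gives the claim. ∎

The second lemma follows an argument of Schechtman [23].

**Lemma 4.** *Let $\Psi:\mathbb R^n\to\mathbb R$ be $K$-Lipschitz, and let $H$ be an $n\times r$ standard Gaussian matrix. With probability at least $1-3\mathrm e^{-\kappa}$,*

$$\sup_{\|\beta\|=1}\Psi(H\beta)\le\mathrm E\Psi(Z)+CK\sqrt{r+\kappa}.$$

*Proof.* Write two unit vectors as $\beta=a+b$ and $\beta'=a-b$. Then $a\perp b$, so $Ha$ and $Hb$ are independent. Given $Ha$, the difference $\Psi(H\beta)-\Psi(H\beta')$ is an odd, $2K$-Lipschitz function of $Hb$. It is therefore centered and sub-Gaussian with parameter $K\|\beta-\beta'\|$. Apply Dudley's tail bound [24, Section 8.1] on the unit sphere of $\mathbb R^r$, together with Gaussian concentration at one fixed $\beta$. ∎

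### A. Proof of Lemma 1

Put $c_i=g(i)-a$ and

$$\Phi(t)=\mathrm E\ln\sum_i2^{-\ell(i)}\exp\big(\sqrt t\,\langle Z,c_i\rangle-\tfrac t2\|c_i\|^2\big).$$

The normalized summands are the probabilities (2) at $v=a+Z/\sqrt t$. Let $\mathrm{var}(t)$ be the expected trace of the covariance of $g(i)$ under them. Gaussian integration by parts gives

$$\mathrm E\langle Z,\mu(v,t)-a\rangle=\sqrt t\;\mathrm{var}(t). \tag{8}$$

Hence

$$\Phi'(t)=\tfrac12\mathrm{var}(t)-\tfrac12\big(\mathrm{var}(t)+\mathrm{mse}_\mu(a,t)\big)=-\tfrac12\mathrm{mse}_\mu(a,t).$$

Kraft's inequality gives $\Phi(0)\le0$. Keeping one summand gives $\Phi(t)\ge-\ell(i)\ln2-t\|c_i\|^2/2$. This proves the first claim.

By (8) and the Cauchy–Schwarz inequality,

$$\mathrm{var}(t)\le\sqrt{k\,\mathrm{mse}_\mu(a,t)/t}\le\tfrac12\big(\mathrm{mse}_\mu(a,t)+k/t\big).$$

Since $\mathrm{mse}_{\hat\mu}=\mathrm{mse}_\mu+\mathrm{var}/N'$, integration gives $\mathcal A_{\hat\mu}\le\mathcal A_\mu+(\mathcal A_\mu+W)/(2N')$. Under (6) we have $\mathcal A_\mu\le W$. Then $\mathcal A_{\hat\mu}\le\mathcal A_\mu+\delta/2$, and (5) follows. ∎

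### B. Proof of Theorem 2

Put $\nu=\sigma\sqrt{n/W}$. Append the column $\xi/\sigma$ to $G$, or an independent Gaussian column if $\sigma=0$. The result $\bar G$ is a standard Gaussian matrix, with row groups $\bar G_\circ$ and $\bar G_j$. Define

$$e_j=(w-\hat w_j,\ \nu)\in\mathbb R^{n+1}.$$

The residuals computed by SSP are $\bar G_\circ e_i$ and $\bar G_je_i$. Let $j_*\le T$ be the least index with $t_{j_*}>t_*$. We will prove that

$$t_j\|e_j\|^2\le(1-5\epsilon)m\qquad\text{for all }j\le j_*. \tag{9}$$

Call an event *likely* if it fails with probability at most $3\mathrm e^{-10S}$. The proof uses at most $2T^3$ likely events. Since $S\ge T\ge1/\epsilon\ge40$, they all hold with probability at least $1-\mathrm e^{-S}\ge1-p$.

**Step 1: the gains turn the integral into a one-step bound.** Fix $j<j_*$ and write $t=t_j$. Let $\rho_{j,l}$ be the $l$th block of $\rho_j$, and define

$$\phi_l=t\,\mathrm E\Big[\big\|Z/\sqrt t+\rho_{j,l}(w_l+Z/\sqrt t)\big\|^2\ \Big|\ \gamma_l\Big].$$

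The $\phi_l$ are independent, and $0\le\phi_l\le(1+\Lambda)^2k\le4\Lambda^2k$.

For $z=w_l+Z/\sqrt t$, the point $z+\rho_{j,l}(z)$ is the projection of $\gamma_l\eta(z/\gamma_l,\gamma_l^2t)$ onto the ball of radius $\Lambda\sqrt{k/t}$ around $z$. If $\|Z\|\le\Lambda\sqrt k$, this ball contains $w_l$, so the projection does not increase the distance to $w_l$. Otherwise the distance is at most $2\|Z\|/\sqrt t$. Since $4\mathrm E\|Z\|^4/(\Lambda^2k)\le12k/\Lambda^2=\epsilon\delta k$, we get

$$\phi_l\le\gamma_l^2t\;\mathrm{mse}_\eta(x_l,\gamma_l^2t)+\epsilon\delta k .$$

The variable $\tau=\gamma_l^2t$ has density $1/(W\tau)$ on $[\mathrm e^{-W}t,t]$. Therefore, by (5),

$$\mathrm E\sum_l\phi_l+t\nu^2\le\frac nW\big(\mathcal A_\eta(x,t)+t\sigma^2\big)+\epsilon m\le(1-19\epsilon)m .$$

By Hoeffding's inequality, $\sum_l\phi_l$ exceeds its mean by $\epsilon m$ with probability at most $\exp(-\epsilon^4\delta^4L/C)$. So by (4) it is likely that

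$$\sum_l\phi_l+t_j\nu^2\le(1-18\epsilon)m. \tag{10}$$

**Step 2: smoothing.** Given the gains, define the deterministic map

$$F_j(z)=z+\mathrm E\rho_j\big(z+\sqrt{\epsilon/t_j}\,Z\big).$$

In one block, the derivative of the second term in a unit direction $u$ is $\sqrt{t_j/\epsilon}\;\mathrm E[\rho_{j,l}(\cdot)\langle Z,u\rangle]$. Its norm is at most $\Lambda\sqrt{k/\epsilon}$. As $F_j$ acts blockwise, it is $K$-Lipschitz with $K=2\Lambda\sqrt{k/\epsilon}$. This constant satisfies

$$\frac{K^2}m=\frac{48}{\epsilon^2\delta^2L}. \tag{11}$$

The function

$$\Psi_j(h)=\sqrt{t_j}\,\Big\|\Big(w-F_j\big(w+\sqrt{(1-\epsilon)/t_j}\;h\big),\ \nu\Big)\Big\|$$

is also $K$-Lipschitz, and it depends on no randomness other than the gains. For standard Gaussian $h$, the two Gaussian perturbations have total variance $1/t_j$. Jensen's inequality and (10) give $\mathrm E\Psi_j(Z)^2\le(1-18\epsilon)m$, and hence

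$$\mathrm E\Psi_j(Z)\le(1-9\epsilon)\sqrt m. \tag{12}$$

Given $z_j$ and the gains, the blocks of $\sqrt{t_j}\,(\hat w_{j+1}-F_j(z_j))$ are independent. Their squared norms are at most $4\Lambda^2k$ and have means at most $\Lambda^2k/N$. These means sum to at most $\epsilon^2m/2$. By Hoeffding's inequality,

$$\sqrt{t_j}\,\|\hat w_{j+1}-F_j(z_j)\|\le\epsilon\sqrt m \tag{13}$$

fails with probability at most $\exp(-\epsilon^6\delta^4L/C)$. By (4) and $S\ge1/\epsilon$, the event (13) is likely.

**Step 3: the test groups estimate coordinates.** Let $u_0,u_1,\dots$ be the Gram–Schmidt vectors of $e_0,e_1,\dots$. In round $j$, put $a_i=\langle e_j,u_i\rangle$, so that $e_j=\sum_{i\le j}a_iu_i$. Let $U$ be the matrix whose columns are the nonzero vectors among $u_0,\dots,u_j$.

Test group $j$ was not used before round $j$. So, given the past, $\bar G_jU$ is a standard Gaussian matrix. It has full column rank almost surely, because $m'\ge T$. Thus $q_i=0$ exactly when $u_i=0$, and for those indices $\alpha_i=a_i=0$.

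Write $\bar G_jU=\sqrt{m'}\,OB$, where $O$ has orthonormal columns and $B$ is upper triangular with positive diagonal. The columns of $O$ are the nonzero $q_i$, so $\alpha=Ba$ on the remaining indices. In the QR decomposition of a Gaussian matrix, $\sqrt{m'}B_{ii}$ is a $\chi$ variable with at least $m'-T$ and at most $m'$ degrees of freedom. The entries of $\sqrt{m'}B$ above the diagonal are standard Gaussian. Each entry of $B-I$ is therefore likely to be at most $C\sqrt{S/m'}$ in absolute value. Since $m'\ge\epsilon m/(4T)$, this gives

$$\|\alpha-a\|\le\theta\|e_j\|,\qquad \theta=\frac{CS^2}{\sqrt{\epsilon m}}\le\epsilon, \tag{14}$$

where the last inequality uses (4) and $m\ge\delta L$.

**Step 4: the input to the denoiser.** Condition on the gains, the matrices $\bar G_0,\dots,\bar G_T$, and all internal randomness of SSP and the denoiser. Then Lemma 3 applies to $\bar G_\circ$. The resulting $h_i$ are i.i.d. standard Gaussian under this conditioning. In particular, they are independent of the gains and of the $\zeta_j$.

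Let $h_i'$ consist of the first $n$ coordinates of $h_i$. By (14) and Lemma 3 with $\kappa=10S$,

$$\hat w_j+\frac1{\sqrt{m_\circ}}G_\circ^\top\sum_i\alpha_iv_i=w+\frac1{\sqrt{m_\circ}}\sum_i\alpha_ih_i'+\Delta_j, \tag{15}$$

where

$$\|\Delta_j\|\le\|\alpha-a\|+C\sqrt{TS/m_\circ}\,\|\alpha\|\le C\theta\|e_j\| .$$

By (11), $(K\theta)^2\le CS^4/(\epsilon^3\delta^2L)$. So (4) gives

$$K\|\Delta_j\|\le\epsilon\|e_j\|. \tag{16}$$

The matrix $H_j=[h_0',\dots,h_j',\zeta_j]$ is standard Gaussian and independent of $\Psi_j$. By Lemma 4, (11), (12) and (4), it is likely, given (10), that

$$\sup_{\|\beta\|=1}\Psi_j(H_j\beta)\le(1-8\epsilon)\sqrt m. \tag{17}$$

The supremum is needed because $\alpha$ may depend on $H_j$.

**Step 5: induction.** Assume that all of the likely events hold. We have $\|e_0\|^2\le n+n/W\le3n/2$, so (9) holds for $j=0$. Suppose it holds for some $j<j_*$. By (14),

$$\frac{\|\alpha\|^2}{m_\circ}\le\frac{(1+\epsilon)^2(1-5\epsilon)}{(1-\epsilon)t_j}\le\frac{1-\epsilon}{t_j}.$$

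The definition of $z_j$ and (15) now show that

$$z_j=w+\sqrt{(1-\epsilon)/t_j}\;H_j\beta+\Delta_j$$

for some unit vector $\beta$. By (13), (16) and (17),

$$\sqrt{t_j}\,\|e_{j+1}\|\le\Psi_j(H_j\beta)+K\sqrt{t_j}\,\|\Delta_j\|+\epsilon\sqrt m\le(1-6\epsilon)\sqrt m .$$

Since $(1+\epsilon)(1-6\epsilon)^2\le1-5\epsilon$, this proves (9) for $j+1$.

Finally, $\bar G_T$ is independent of all the $e_j$. For each $j\le T$, it is likely that $\|\bar G_Te_j\|^2/m'$ lies between $(1-\epsilon)\|e_j\|^2$ and $(1+\epsilon)\|e_j\|^2$. The selected iterate therefore satisfies

$$\|e_j\|^2\le\frac{1+\epsilon}{1-\epsilon}\|e_{j_*}\|^2\le\frac m{t_*}.$$

Because $\gamma_l^2\ge\mathrm e^{-W}$ for all $l$, we conclude that $\|x-\hat x\|^2\le\mathrm e^Wm/t_*$. ∎

### C. Proof of Theorem 1

Take $t_*=\delta/(2(D+\sigma^2))$, which is at most $t_{\max}$. Sum the first inequality of Lemma 1 over the blocks. For $t\le t_*$, this gives

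$$\mathcal A_\mu(x,t)+t\sigma^2\le2R\ln2+t(D+\sigma^2)\le\delta(W-2)+\delta/2 .$$

So (6) holds. Theorem 2 bounds the error by $\delta\mathrm e^W/t_*=2\mathrm e^2\,2^{2R/\delta}(D+\sigma^2)$, and $2\mathrm e^2<15$. ∎

### D. Proof of Theorem 3

We draw the signal and the code at random and bound the average probability of success.

**The code.** Let $x$ be uniform on $[0,1]^n$. For $0\le j<J$, let $\mathcal Q_{l,j}$ be the closed $B$-adic cube of side $B^{-j}$ that contains $x_l$. It is almost surely unique. Let

$$\mathcal G_{l,j}=\mathcal Q_{l,j}\cap B^{-j-1}\mathbb Z^k,$$

a grid of $(B+1)^k$ points. Draw independent uniform keys $\pi_{l,j}\in\{0,1\}^k$.

An index is a tuple $(l,j,\pi,a)$ with $\pi\in\{0,1\}^k$ and $a\in\{0,\dots,B\}^k$. If $\pi=\pi_{l,j}$, the decoder $g$ returns the point of $\mathcal G_{l,j}$ with local coordinates $a$. Otherwise it returns $0$, which belongs to $\mathcal G_{l,0}$. The encoder $f$ returns a correctly keyed index of a nearest codeword, breaking ties by the order of $(l,j,a)$. There are $LJ2^k(B+1)^k\le2^{kR}$ indices, and the grids $\mathcal G_{l,J-1}$ show that $x$ is $(R,D)$-compressible.

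**What the encoder reveals.** For each $l$, keep a depth $j_l$, initially $0$. Call the levels $j\le j_l$ *exposed*. When $f$ is evaluated at $v$, let $v'$ be the projection of $v$ onto $\mathcal Q_{l,j_l}$. If $j_l<J-1$ and

$$\mathrm{dist}(v',\mathcal Q_{l,j_l+1})\le\tfrac12\sqrt k\,B^{-j_l-1}, \tag{18}$$

increase $j_l$ by one and repeat. Do this for every $l$.

After these updates, $f(v)$ belongs to an exposed level. To see this, round $v'$ to a nearest point $c_0\in\mathcal G_{l,j_l}$. Rounding does not change the coordinates in which $v'$ differs from $v$, so

$$\|v-c_0\|^2\le\|v-v'\|^2+\tfrac14kB^{-2j_l-2}.$$

A point $c$ of an unexposed grid of block $l$ lies in $\mathcal Q_{l,j_l+1}$. By convexity, $\|v-c\|^2\ge\|v-v'\|^2+\|v'-c\|^2$. Since (18) fails, this is strictly larger than $\|v-c_0\|^2$.

**What the decoder reveals.** Modify $g$ so that it returns $0$ on all unexposed levels. In the modified run, nothing depends on $\pi_{l,j}$ until level $(l,j)$ is exposed. Each evaluation thus guesses an unexposed key with probability at most $2^{-k}$. The true and modified runs differ with probability at most $2^{-k/2}$.

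**Counting.** Fix the keys and the randomness of the scheme. All subcubes that could satisfy (18) lie in the ball of radius $\frac32\sqrt k\,B^{-j_l-1}$ around $v'$. A ball of radius $r$ in $\mathbb R^d$ has volume at most $(2\pi\mathrm er^2/d)^{d/2}$, so there are at most $7^k$ such subcubes.

For each $l$ and $1\le j<J$, record whether that level is exposed, at which evaluation, and which candidate subcube it is. The number of possible records is at most

$$(1+2^{k/2}7^k)^{L(J-1)}\le11^{n(J-1)}.$$

The record and the measurements suffice to replay the modified run. So, for a given record, $A$ is fixed and $\hat x$ is a function of $Ax$.

Let $\Delta=12^{-2J/(1-\delta)}$, and consider the set of $x$ that produce a given record and satisfy $\|x-\hat x\|^2\le n\Delta$. Slice it parallel to an $(n-m)$-dimensional subspace of $\ker A$. Each slice lies in a ball of radius $\sqrt{n\Delta}$. The projection of the set onto the orthogonal complement lies in a ball of radius $\sqrt n$. Its volume is thus at most

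$$\Big(\frac{2\pi\mathrm e}\delta\Big)^{m/2}\Big(\frac{2\pi\mathrm e\,\Delta}{1-\delta}\Big)^{(n-m)/2}\le6^n\,12^{-Jn}.$$

Summing over the records gives at most $2^{-n}$. The average probability of success is therefore at most $2^{-k/2}+2^{-n}$, and some signal and code do no better than the average. ∎

### E. Proofs of Lemma 2 and Corollary 1

Let $U_i$ be the index of the cell containing $X_i$. The midpoints have distortion below $4^{-b}$, so $R(4^{-b})\le\bar H_b$.

Conversely, let $\hat X^n$ have mean distortion at most $4^{-b}$. The integers $U_i-\lfloor2^b\hat X_i\rfloor$ have average second moment at most $4$. Their average entropy is therefore at most $\frac12\log\big(2\pi\mathrm e(4+\frac1{12})\big)<3.1$ bits. Thus $H(U^n)\le I(X^n;\hat X^n)+3.1n$, which proves the upper bound.

Given $D$, choose $b\ge0$ with $4^{-b}/4\le D\le4^{-b}$. Let $Q$ be the conditional law of $U_{s+1}$ given $U^s$. By the ergodic theorem, the limiting length per symbol of the Markov code is almost surely at most $sb/k+H(U_{s+1}\mid U^s)$. For large $s$, and then large $k$, this is below $\bar H_b+0.9\le R(D)+4$. This proves Lemma 2.

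If $\delta>\underline{\dim}_R(\mathbf X)$, then $\liminf_{D\to0}2^{2R(D)/\delta}D=0$. Choose $D$ with $15\cdot2^{2(R(D)+4)/\delta}D<\Delta$. Apply Theorem 1 conditionally on $X^n$, using the code above and letting $p\to0$ slowly. The quantities $T$, $N$ and $N'$ stay bounded, so the time is $O(n^2)$. ∎

### F. Proof of Theorem 4

In this proof, mutual information is in nats. Let

$$I(t)=\lim_{n\to\infty}\frac1nI(X^n;X^n+Z/\sqrt t),$$

which exists by subadditivity. Then

$$R(1/t)\ln2\le I(t)\le\big(R(1/t)+\tfrac12\big)\ln2. \tag{19}$$

For the lower bound, use the noisy observation itself as a reconstruction. For the upper bound, condition on a reconstruction of distortion $1/t$. The remaining information is at most the Gaussian capacity at unit SNR.

**Part (a).** The law of $\mathbf X$ is an average of at most $k$ laws that are invariant and ergodic under the shift by $k$, and that are shifts of one another [25, Section 9.8]. Shifting the observation window changes the $n$-letter mutual information by $O(1)$. Conditioning on the component changes it by at most $\ln k$. Hence every component has the same limit $I(t)$. Fix one component, and put

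$$\Theta(t)=\frac1k\,\mathrm E\int_0^t\mathrm{mse}_\mu(X^k,\tau)\,d\tau .$$

Applying $\mu$ to each block gives an estimator of $X^n$, whose error is at least the minimum mean squared error. The latter is twice the derivative of the mutual information [26]. Letting $n\to\infty$, we see that $\Theta(t)-2I(t)$ is nonnegative and nondecreasing.

Let $t_*=1/\sigma^2$. Lemma 1, the redundancy assumption and the ergodic theorem give

$$\Theta(t_*)\le2\big(R(\sigma^2)+r\big)\ln2+1 .$$

By (19), it follows that $0\le\Theta(t)-2I(t)\le2r\ln2+1$ for $t\le t_*$. Using (19) again, together with (7),

$$\Theta(t)-\Theta(\mathrm e^{-W}t)\le dW+(2c+2r+1)\ln2+1\qquad(t\le t_*).$$

The functions $t\mapsto\frac1n\sum_l\int_0^t\mathrm{mse}_\mu(x_l,\tau)\,d\tau$, evaluated at $x=X^n$, are monotone. Almost surely they converge to the continuous function $\Theta$ at every rational $t$, and hence uniformly on $[0,t_*]$. So, almost surely, for all large $n$ and all $t\le t_*$,

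$$\mathcal A_\mu(X^n,t)+t\sigma^2\le dW+2c+2r+3=\delta W-2 .$$

This implies (6). By Theorem 2, the error is at most $\mathrm e^W\sigma^2$ with probability tending to one. The clipped error is at most $1$, so the bound on the expectation follows.

**Part (b).** Suppose the supremum is smaller than some finite $C_1\ge1$. Fix $D_2>0$. Let $Y=AX^n+\xi$ and $Y'=X^n+\sqrt{D_2}\,Z$, with $Z$ independent of everything else. Then

$$I(X^n;\hat X^n)\le I(X^n;Y\mid A)\le I(X^n;Y')+I(X^n;Y\mid Y',A).$$

We have $\mathrm E\|Y-AY'\|^2\le m(D_2+\sigma^2)$. So the last term is at most $\frac m2\ln(1+D_2/\sigma^2)$.

Along a subsequence the distortion is at most $C_1\sigma^2$, and there the left side is at least $nR(C_1\sigma^2)\ln2$. By (19),

$$R(C_1\sigma^2)\le R(D_2)+\frac12+\frac\delta2\log\Big(1+\frac{D_2}{\sigma^2}\Big).$$

For $D_1\le\min(1,D_2)$, take $\sigma^2=D_1/C_1$. This gives (7) with $d=\delta$ and $c=\frac12+\frac12\log(2C_1)$. For $D_1>1$, (7) is trivial because $R(D_1)=0$. Hence $d^*(\mathbf X)\le\delta$, a contradiction. ∎

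### G. Proof of Theorem 5

Use $(s+1)M$ coordinate rows to read $M$ independent, uniformly chosen cyclic windows of $x$. For the other $\delta n$ rows, use an independent matrix (3), with the parameters of Theorem 1 for $R=h+\delta/2$, $D=4^{-b}/4$ and failure probability $p/2$.

Let $\hat P$ be the empirical distribution of the sampled windows after quantization, and put $\omega=\delta/(8V)$. By Hoeffding's inequality and a union bound, $\|\hat P-P_x\|_\infty\le\omega$ with probability at least $1-p/2$. On this event, the distribution

$$\tilde P=\frac{\hat P+\omega}{1+V\omega}$$

satisfies $\tilde P\ge P_x/(1+\delta/8)$. The relative entropy of $P_x$ with respect to $\tilde P$ is then at most $\delta/4$ bits.

Let $Q$ be the transition kernel of $\tilde P$. By the chain rule, $\mathrm E_{P_x}\log(1/Q)\le h+\delta/4$. The Markov code built from $Q$ therefore describes $x$ with total length at most

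$$Lsb+n(h+\delta/4)\le nR .$$

This code is independent of the Gaussian rows, so Theorem 1 applies. It gives error at most

$$15\cdot2\cdot4^{h/\delta}\cdot4^{-b}/4\le8\cdot4^{\,h/\delta-b}.$$

Each call to the likelihood encoder costs $O(kV)$ operations. Since $h\le b$, the right side of (4) is bounded by a polynomial in $b$, $1/\delta$ and $\ln(2/p)$. ∎

## VII. Conclusions

The guarantee of compressible signal pursuit does not require an exhaustive search. When a modest number of blocks are measured together with log-uniform gains, polynomially many calls to a likelihood encoder attain it for every code. Nearest-neighbor encoders cannot do the same with any matrix. For bounded stationary ergodic sources, the method gives polynomial-time almost lossless recovery above the RDD. It also gives bounded noise sensitivity above the uniform RDD, below which no linear scheme has this property.

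The polynomial in (4) has not been optimized, and it is too large for practical use. It remains open to determine how many blocks are really needed, and whether the dense matrix $G$ can be replaced by a fast transform.

## References

[1] F. E. Rezagah, S. Jalali, E. Erkip and H. V. Poor, "Compression-based compressed sensing," arXiv:1601.01654.

[2] S. Jalali and A. Maleki, "From compression to compressed sensing," arXiv:1212.4210.

[3] S. Beygi, S. Jalali, A. Maleki and U. Mitra, "An efficient algorithm for compression-based compressed sensing," arXiv:1704.01992.

[4] F. Krzakala, M. Mézard, F. Sausset, Y. Sun and L. Zdeborová, "Statistical-physics-based reconstruction in compressed sensing," *Phys. Rev. X*, 2012.

[5] D. L. Donoho, A. Javanmard and A. Montanari, "Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing," arXiv:1112.0708.

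[6] C. A. Metzler, A. Maleki and R. G. Baraniuk, "From denoising to compressed sensing," *IEEE Trans. Inf. Theory*, 2016.

[7] R. Berthier, A. Montanari and P.-M. Nguyen, "State evolution for approximate message passing with non-separable functions," arXiv:1708.03950.

[8] S. Gupta, A. Jalal, A. Parulekar, E. Price and Z. Xun, "Diffusion posterior sampling is computationally intractable," *ICML*, 2024.

[9] I. Lee, X. Xu and Y. Chi, "Diffusion models are provably efficient priors for sparse recovery," arXiv:2611.24602.

[10] Y. Wu and S. Verdú, "Optimal phase transitions in compressed sensing," arXiv:1111.6822.

[11] Y. Gutman and A. Śpiewak, "Optimal compressed sensing for mixing stochastic processes," arXiv:2507.23175.

[12] S. Jalali and H. V. Poor, "Universal compressed sensing," arXiv:1406.7807.

[13] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, 2016.

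[14] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inf. Theory*, 2010.

[15] A. Joseph and A. R. Barron, "Fast sparse superposition codes have near exponential error probability for $R<C$," *IEEE Trans. Inf. Theory*, 2014.

[16] G. Caire, R. R. Müller and T. Tanaka, "Iterative multiuser joint decoding: Optimal power allocation and low-complexity implementation," *IEEE Trans. Inf. Theory*, 2004.

[17] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Commun. Math. Phys.*, 2014.

[18] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inf. Theory*, 2011.

[19] G. Li and Y. Wei, "A non-asymptotic framework for approximate message passing in spiked models," arXiv:2208.03313.

[20] R. Ward, "Compressed sensing with cross validation," *IEEE Trans. Inf. Theory*, 2009.

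[21] D. P. Kingma, T. Salimans, B. Poole and J. Ho, "Variational diffusion models," *NeurIPS*, 2021.

[22] B. C. Geiger and T. Koch, "On the information dimension of stochastic processes," *IEEE Trans. Inf. Theory*, 2019.

[23] G. Schechtman, "A remark concerning the dependence on $\epsilon$ in Dvoretzky's theorem," in *Geometric Aspects of Functional Analysis*, Springer, 1989.

[24] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[25] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

[26] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
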